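# Covariant completion of the light-front quark model: vector meson distribution amplitudes up to twist 4 without the replacement $M\to M_0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Replacing the meson mass $M$ by the invariant mass $M_0$ makes decay constants in the light-front quark model independent of the current component. It has also become the standard way to compute higher-twist distribution amplitudes (DAs) in this model. We impose the stronger requirement that the whole nonlocal quark-antiquark matrix element be Lorentz covariant. For an arbitrary valence wave function of a vector meson, we construct such a matrix element at the physical mass. It fixes six of the eight two-particle DAs and relates zero modes to end-point values of the wave function. For massive constituents, we prove that the twist-3 DAs obtained with $M\to M_0$ violate the requirement for every radial wave function and every $M$, and we give the corrected formulas. For spin two and higher, we prove that no Melosh-type wave function can satisfy it.

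## I. INTRODUCTION

Light-cone DAs carry the nonperturbative information needed for exclusive processes with vector mesons. There are eight two-particle DAs, of twist 2, 3 and 4 [1]. In the light-front quark model (LFQM), the twist-2 DAs are integrals of the valence wave function. The others involve bad components of the quark field, which depend on the interaction and may receive zero modes.

Jaus [2] treated these components with the help of a covariant Bethe-Salpeter (BS) model. With a Gaussian wave function, the resulting decay constant $f_V$ depends on the polarization used to extract it [3]. Choi and Ji [4] removed this dependence by their "Type II" correspondence, in which $M$ is replaced by $M_0$ throughout the integrand. They also obtained the chirality-even twist-2 and twist-3 DAs. The prescription has since been tested for other mesons, components and frames [5,6]. It has been extended to all eight DAs of the $\rho$ [7] and applied to light and heavy vector mesons [8].

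These tests compare decay constants extracted in different ways. They do not ask whether the wave function and the DAs belong to one covariant amplitude

$$
\Phi^{[\Gamma]}(z)=\langle0|\bar q_2(0)\,\Gamma\,q_1(z)|P,\epsilon\rangle .\tag{1}
$$

On the plane $z^+=0$, the good matrices $\Gamma=\gamma^+,\gamma^+\gamma_5,i\sigma^{+j}$ involve only independent light-front (LF) fields. For these matrices and $\mathbf P_\perp=0$,

$$
\Phi^{[\Gamma]}(z)=\int dx\,d^2\mathbf k_\perp\,e^{-ixP\cdot z+i\mathbf k_\perp\cdot\mathbf z_\perp}\,\Psi^{[\Gamma]},\qquad
\Psi^{[\Gamma]}=\frac{\sqrt{N_c}}{16\pi^3}\sum_{\lambda_1\lambda_2}\Psi_{\lambda_1\lambda_2}\frac{\bar v_{\lambda_2}\Gamma u_{\lambda_1}}{\sqrt{x(1-x)}} .\tag{2}
$$

This is the defining property of the valence wave function $\Psi_{\lambda_1\lambda_2}(x,\mathbf k_\perp)$. We call $\Phi$ a *covariant completion* of $\Psi$ if it satisfies Eq. (2), is continuous on $z^2\le0$, is linear in the polarization, and is covariant under Lorentz transformations and parity. Any covariant treatment of the bad components must supply such a completion.

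In this work we obtain three results.

1. Every spin-1 wave function with finite transverse moments has a completion, whether or not it is rotationally invariant. The completion gives component-independent decay constants and six DAs, with no replacement rule.
2. For massive constituents, the Type II twist-3 DAs of the vector, axial-vector and tensor operators never belong to a completion. Their covariant replacements are given in Eq. (21).
3. The wave functions of the standard LFQM have a completion if and only if the meson spin is 0 or 1.

The use of covariance to constrain LF wave functions goes back at least to Leutwyler [9] and is reviewed in Ref. [10]. Hyer [11] used it to relate instantaneous and propagating parts of a wave function. For spinless states, the passage between a wave function and a covariant amplitude was studied in Refs. [12]. Violations of Lorentz-invariance relations among parton densities in constituent models were discussed in Ref. [13].

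The closest work to our method is that of Anikin *et al.* [14,15]. The two chirality-even twist-3 relations in our Eq. (12) are their "$n$-independence" conditions, Eqs. (63) and (64) of Ref. [15], without the gluon terms. Those two relations are therefore not new. To our knowledge, the three results above and the end-point formula for the zero mode are.

In Sec. II, we construct the completion and test it in the exactly solvable BS model. In Sec. III, we apply it to the standard LFQM. Section IV contains the two impossibility proofs, and Sec. V treats the chiral limit and the size of the correction. Section VI is a summary. The spin traces are collected in the Appendix.

## II. MANIFESTLY COVARIANT AMPLITUDE

We write $a^\pm=a^0\pm a^3$, $\bar x=1-x$, $\xi=2x-1$ and $m_\pm=m_1\pm m_2$. The indices $j,l$ are transverse, and the quark carries $(x,\mathbf k_\perp)$. LF boosts preserve both the plane $z^+=0$ and the wave function, so it suffices to work in the meson rest frame. There $P^\pm=M$ and $\epsilon^\pm=\pm\epsilon_z$. A point of the plane has $z^0=t$ and $\vec z=(\mathbf b,-t)$, so that

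$$
P\cdot z=Mt,\qquad z^2=-\mathbf b^2,\qquad z^-=2t,\qquad \epsilon\cdot z=\epsilon_zt-\boldsymbol\epsilon_\perp\!\cdot\mathbf b .\tag{3}
$$

Let $V^\mu$, $W^{\mu\nu\rho}$, $T^{\mu\nu}$ and $S$ denote Eq. (1) for $\Gamma=\gamma^\mu$, $\gamma^{\mu\nu\rho}$, $i\sigma^{\mu\nu}$ and $1$. The antisymmetrized product $\gamma^{\mu\nu\rho}$ is dual to the axial current, and $\gamma^{+12}\propto\gamma^+\gamma_5$. We write $(a\wedge b)^{\mu\nu}=a^\mu b^\nu-a^\nu b^\mu$, with the analogous determinant for three vectors. The general covariant amplitude is

$$
\begin{aligned}
V^\mu&=M\epsilon^\mu V_1+(\epsilon\cdot z)\,(P^\mu V_2+z^\mu V_3),\\
W^{\mu\nu\rho}&=(P\wedge z\wedge\epsilon)^{\mu\nu\rho}\,W_1,\qquad S=(\epsilon\cdot z)\,S_1,\\
T^{\mu\nu}&=(P\wedge\epsilon)^{\mu\nu}T_1+(\epsilon\cdot z)(P\wedge z)^{\mu\nu}T_2+M(z\wedge\epsilon)^{\mu\nu}T_3 ,
\end{aligned}\tag{4}
$$

where the coefficients depend on $P\cdot z$ and $z^2$.

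To see that nothing is missing, take $z\ne0$ with $z^2\le0$, so that $\vec z\neq0$. The transformations that fix $P$ and $z$ form the group $O(2)$ about $\vec z$. Under this group, $\vec\epsilon$ consists of one invariant and one doublet. The sixteen bilinears consist of four invariants, four doublets and four reflection-odd singlets. There are thus exactly eight structures. Those in Eq. (4) are independent for $\vec z\ne0$, so their coefficients are continuous there.

The DAs are defined at $\mathbf b=0$ [1]. With $\mathcal F[\varphi]=\int dx\,e^{-ixMt}\varphi(x)$,

$$
\begin{aligned}
V^\mu&=f_VM\epsilon^\mu\,\mathcal F[\varphi],&&\varphi=\phi_2^\parallel,\ \phi_3^\perp,\ \phi_4^\parallel\quad\text{for }\mu=+,\ j,\ -,\\
T^{\mu\nu}&=f_V^T(P\wedge\epsilon)^{\mu\nu}\mathcal F[\varphi],&&\varphi=\phi_2^\perp,\ \phi_3^\parallel,\ \phi_4^\perp\quad\text{for }\mu\nu=+j,\ +-,\ -j,\\
W_1&=\tfrac i4f_VM\,\mathcal F[\psi_3^\perp].
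\end{aligned}\tag{5}
$$

The eighth DA, $\psi_3^\parallel$, is defined by $S_1$. We do not normalize $\psi_3^\perp$ to unity.

### A. Completion of an arbitrary wave function

Rotations and reflections of the transverse plane allow six scalar functions $F_a(x,\mathbf k_\perp^2)$ in the wave function [16]:

$$
\begin{aligned}
\Psi^{[\gamma^+]}/P^+&=\epsilon_zF_1+(\boldsymbol\epsilon_\perp\!\cdot\mathbf k_\perp)F_2,\\
\Psi^{[\gamma^{+jl}]}/P^+&=(k^j\epsilon^l-k^l\epsilon^j)F_3,\\
\Psi^{[i\sigma^{+j}]}/P^+&=\epsilon^jF_4+\epsilon_zk^jF_5+\big[k^j(\boldsymbol\epsilon_\perp\!\cdot\mathbf k_\perp)-\tfrac12\mathbf k_\perp^2\epsilon^j\big]F_6 .
\end{aligned}\tag{6}
$$

They carry $|L_z|=\ell_a=0,1,1,0,1,2$, respectively, and vanish outside $0\le x\le1$. We assume only that $(1+\mathbf k_\perp^2)^{\ell_a}F_a$ is integrable.

Let a tilde denote the Fourier transform in Eq. (2), and define

$$
(IF)(x,\mathbf k_\perp^2)=\frac12\int_{\mathbf k_\perp^2}^\infty dy\,F(x,y).
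$$

With $k_R=k^1+ik^2$, we have $(\partial_{k^1}+i\partial_{k^2})IF=-k_RF$. Integration by parts gives

$$
\widetilde{k_R^nF}=(ib_R)^n\,\widetilde{I^nF},\qquad \widetilde{\partial_xF}=iMt\,\widetilde F ,\tag{7}
$$

and likewise for $k^1-ik^2$. On the other hand, the good components of Eq. (4) are

$$
\begin{aligned}
V^+/P^+&=\epsilon_z(V_1+tV_2)-(\boldsymbol\epsilon_\perp\!\cdot\mathbf b)V_2,\\
W^{+jl}/P^+&=(b^j\epsilon^l-b^l\epsilon^j)W_1,\\
T^{+j}/P^+&=\epsilon^jT_1+\epsilon_zb^j(tT_2-T_3)-b^j(\boldsymbol\epsilon_\perp\!\cdot\mathbf b)T_2 .
\end{aligned}\tag{8}
$$

We transform Eq. (6) using Eq. (7) and compare with Eq. (8). For $\mathbf b\neq0$, Eq. (2) holds if and only if

$$
\begin{aligned}
V_1&=\widetilde F_1+it\,\widetilde{IF_2},&V_2&=-i\,\widetilde{IF_2},&W_1&=i\,\widetilde{IF_3},\\
T_1&=\widetilde F_4+\tfrac12\mathbf b^2\,\widetilde{I^2F_6},&T_2&=\widetilde{I^2F_6},&T_3&=t\,\widetilde{I^2F_6}-i\,\widetilde{IF_5}.
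\end{aligned}\tag{9}
$$

Each $I^{\ell_a}F_a$ is integrable. The right-hand sides are therefore continuous functions of $t=P\cdot z/M$ and $\mathbf b^2=-z^2$. Inserting them in Eq. (4), with any continuous $V_3$ and $S_1$, gives a covariant completion. Conversely, any completion obeys Eq. (9) for $\mathbf b\ne0$, and by continuity also on the light cone.

*Thus a completion exists for every wave function and every $M>0$. Two completions differ only in $V_3$ and $S_1$.*

### B. Decay constants and distribution amplitudes

We introduce the transverse moments

$$
\Omega_a(x)=\int d^2\mathbf k_\perp\,I^{\ell_a}F_a=\frac1{2^{\ell_a}\ell_a!}\int d^2\mathbf k_\perp\,(\mathbf k_\perp^2)^{\ell_a}F_a .\tag{10}
$$

At $\mathbf b=0$, Eq. (4) gives

$$
V^j=M\epsilon^jV_1,\qquad T^{+-}=-2M\epsilon_z\,(T_1-t^2T_2+tT_3),\qquad T^{-j}=M\epsilon^j\,(T_1+2tT_3).\tag{11}
$$

We substitute Eq. (9) and use $it\leftrightarrow M^{-1}d/dx$. The result is

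$$
\begin{aligned}
f_V\phi_2^\parallel&=\Omega_1,&\qquad f_V^T\phi_2^\perp&=\Omega_4,\\
f_V\phi_3^\perp&=\Omega_1+\frac{\Omega_2'}M,&f_V^T\phi_3^\parallel&=\Omega_4-\frac{\Omega_5'}M,\\
f_V\psi_3^\perp&=\frac{4\Omega_3}M,&f_V^T\phi_4^\perp&=\Omega_4-\frac{2\Omega_5'}M-\frac{2\Omega_6''}{M^2}.
\end{aligned}\tag{12}
$$

The derivatives are taken in the sense of distributions on the real line, and they integrate to zero. Hence

$$
f_V=\int dx\,\Omega_1,\qquad f_V^T=\int dx\,\Omega_4\tag{13}
$$

for every component, polarization and frame, as Eq. (4) at $z=0$ also shows. Unlike Refs. [4,6,7], we have not required a rotationally invariant wave function.

The two remaining DAs, $\phi_4^\parallel$ and $\psi_3^\parallel$, depend on $V_3$ and $S_1$. They cannot be obtained from the wave function and covariance alone.

### C. Zero modes in the exactly solvable model

If $\Omega_2$ has nonzero end-point values, its derivative contains delta functions. The zero modes of the transverse and longitudinal decay constants then obey

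$$
[f_V^{(h=1)}]_{\rm Z.M.}-[f_V^{(h=0)}]_{\rm Z.M.}=\frac{\Omega_2(0^+)-\Omega_2(1^-)}M .\tag{14}
$$

We test Eqs. (12) and (14) in the BS model of Ref. [4]. Its vertex is $\gamma^\mu-(p_1-p_2)^\mu/D_c$ with $D_c=M+m_+$. Its LF vertex function is $\chi\propto\tau^{-1}(\tau+m_1^2-\Lambda^2)^{-2}$, where

$$
\tau=x(M^2-M_0^2)=\tau_0(x)-\frac{\mathbf k_\perp^2}{\bar x},\qquad \tau_0=xM^2-m_1^2-\frac{xm_2^2}{\bar x}.
$$

The zero-mode operator of Refs. [2,4] can be written as

$$
Z_2=\bar xM^2-\frac{\mathbf k_\perp^2+m_2^2}{\bar x}=\bar x\tau_0'-(\tau_0-\tau).
$$

Let $[X]_\chi=\frac{N_c}{4\pi^3\bar x}\int d^2\mathbf k_\perp\,\chi X$. The plus components in Eqs. (16) and (23) of Ref. [4] give, for $0<x<1$,

$$
\begin{aligned}
M\Omega_1&=\Big[x\bar xM^2+\mathbf k_\perp^2+m_1m_2-\frac{xm_2-\bar xm_1}{D_c}Z_2\Big]_\chi,\\
\Omega_2&=\Big(\frac{xm_2-\bar xm_1}{D_c}-\frac\xi2\Big)K(x),
\end{aligned}\tag{15}
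$$

where

$$
K=[\mathbf k_\perp^2]_\chi=\frac{N_c\,\bar x}{4\pi^2}\int_{-\infty}^{\tau_0}d\tau\,(\tau_0-\tau)\,\chi(\tau).
$$

The last form shows that $K'=[Z_2]_\chi$ and $K(1)=0$. Equation (12) therefore predicts

$$
Mf_V\phi_3^\perp=\Big[x\bar xM^2+m_1m_2-\frac\xi2Z_2+\frac{m_+}{D_c}\mathbf k_\perp^2\Big]_\chi\qquad(0<x<1).\tag{16}
$$

This is, at each $x$, the valence result for the perpendicular current in Eq. (31) of Ref. [4], including its instantaneous part.

The zero modes in Eqs. (34) and (27) of Ref. [4] are

$$
[f_V^{(h=1)}]_{\rm Z.M.}=-\frac1{2M}\int_0^1dx\,[Z_2]_\chi=\frac{K(0)}{2M},\qquad
[f_V^{(h=0)}]_{\rm Z.M.}=\frac{m_1K(0)}{MD_c}.
$$

Their difference equals $\Omega_2(0^+)/M$, as Eq. (14) requires. For the pure $\gamma^\mu$ vertex, $1/D_c=0$, the entire zero mode is thus determined by the valence wave function. The $h=0$ term is a $\delta(x)$ contribution to $F_1$ itself, which a square-integrable quark model wave function does not have.

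## III. STANDARD LIGHT-FRONT QUARK MODEL

The standard wave function combines the Melosh rotation with a rotationally invariant radial function, as in the Bakamjian-Thomas construction [17]. We use

$$
\begin{gathered}
s=M_0^2=\frac{\mathbf k_\perp^2}{x\bar x}+s_0(x),\qquad s_0(x)=\frac{m_1^2}x+\frac{m_2^2}{\bar x},\qquad k_z=\frac{\xi M_0}2-\frac{m_+m_-}{2M_0},\\
\mathcal A=\bar xm_1+xm_2,\qquad D=M_0+m_+,\qquad \mathcal N=\frac{M_0^2-m_-^2}2,\qquad \kappa=\frac{\xi M_0+m_-}D .
\end{gathered}
$$

The radial function $\phi$ is $(\partial k_z/\partial x)^{1/2}$ times a function of $M_0$. The Jacobian is $(x\bar x)^{-1}$ times a function of $M_0$, and $\mathbf k_\perp^2+\mathcal A^2=2x\bar x\mathcal N$. We may therefore write

$$
w\equiv\frac{\sqrt{2N_c}}{8\pi^3}\frac{\phi}{\sqrt{\mathbf k_\perp^2+\mathcal A^2}}=\frac{g(s)}{x\bar x},\qquad
\langle X\rangle\equiv\int d^2\mathbf k_\perp\,wX=\pi\int_{s_0(x)}^\infty ds\,g(s)\,X .\tag{17}
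$$

Integration at fixed $s$ is familiar from the dispersion formulation of the quark model [18]. The function $g$ is arbitrary and may have nodes. We assume only that the integrals converge absolutely.

The traces in the Appendix give

$$
\begin{aligned}
F_1&=w\Big(\frac{\mathcal N}{M_0}-\kappa k_z\Big)=w\Big(\mathcal A+\frac{2\mathbf k_\perp^2}D\Big),&F_2&=-w\kappa,&F_3&=w,\\
F_4&=w\Big(\mathcal A+\frac{\mathbf k_\perp^2}D\Big),&F_5&=w\kappa,&F_6&=\frac{2w}D .
\end{aligned}\tag{18}
$$

At fixed $s$, we have $\partial_x\mathbf k_\perp^2=-2M_0k_z$, $\partial_xk_z=M_0$ and $\partial_x\kappa=2M_0/D$. It follows that

$$
\partial_x(\kappa\mathbf k_\perp^2)=-2M_0Q,\qquad \partial_x^2(\mathbf k_\perp^4)=4M_0^2(2k_z^2-\mathbf k_\perp^2),\tag{19}
$$

where

$$
Q=\kappa k_z-\frac{\mathbf k_\perp^2}D=\frac{2k_z^2-\mathbf k_\perp^2}D+\frac{m_-k_z}{M_0}.\tag{20}
$$

At each $s$, $\mathbf k_\perp^2$ vanishes at both ends of the allowed $x$ interval. The derivatives in Eq. (12) therefore produce no boundary terms and no delta functions. We obtain

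$$
\boxed{\begin{aligned}
f_V\,\phi_3^\perp(x)&=\Big\langle\mathcal A+\frac{2\mathbf k_\perp^2}D+\frac{M_0}M\,Q\Big\rangle,\qquad
f_V\,\psi_3^\perp(x)=\Big\langle\frac{2\mathbf k_\perp^2}M\Big\rangle,\\
f_V^T\phi_3^\parallel(x)&=\Big\langle\mathcal A+\frac{\mathbf k_\perp^2}D+\frac{M_0}M\,Q\Big\rangle,\\
f_V^T\phi_4^\perp(x)&=\Big\langle\mathcal A+\frac{\mathbf k_\perp^2}D+\frac{2M_0}M\,Q-\frac{2M_0^2}{M^2}\,\frac{2k_z^2-\mathbf k_\perp^2}D\Big\rangle .
\end{aligned}}\tag{21}
$$

Here $M$ is the physical mass. The twist-2 DAs and both decay constants keep their standard values. The three $\phi$'s in Eq. (21) integrate to one, and all four DAs are symmetric under $x\leftrightarrow\bar x$ when $m_1=m_2$. The normalization and symmetry conditions used in Ref. [4] are thus met without $M\to M_0$.

## IV. CORRESPONDENCE BETWEEN THE COVARIANT AMPLITUDE AND THE LFQM

### A. The Type II distribution amplitudes

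The twist-3 DA in Eq. (52) of Ref. [4], also used in Refs. [7,8], is

$$
f_V\phi_3^{\perp,\rm II}=\Big\langle\frac{\mathcal N}{M_0}-\frac{\mathbf k_\perp^2}D\Big\rangle=\Big\langle\mathcal A+\frac{2\mathbf k_\perp^2}D+Q\Big\rangle ,\tag{22}
$$

where the second form follows from Eqs. (18) and (20). It is Eq. (21) with $M\to M_0$. For $m_1=m_2$, the same replacement in the other three formulas gives the corresponding amplitudes of Ref. [7].

By Eq. (19),

$$
f_V\big(\phi_3^\perp-\phi_3^{\perp,\rm II}\big)=f_V^T\big(\phi_3^\parallel-\phi_3^{\parallel,\rm II}\big)=-\frac12\frac{dR}{dx},\qquad
R=\Big\langle\Big(\frac1M-\frac1{M_0}\Big)\kappa\,\mathbf k_\perp^2\Big\rangle .\tag{23}
$$

The discrepancy is a total derivative, which explains why it does not appear in $f_V$ or $f_V^T$.

Let $m_1,m_2>0$, and suppose that the discrepancy vanishes. Since $R=0$ outside $[0,1]$, it follows that $R=0$ everywhere. Using $\mathbf k_\perp^2=x\bar x(s-s_0)$, we have

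$$
\begin{aligned}
R&=\pi x\bar x\,\big[\xi\,U_1(s_0(x))+m_-U_0(s_0(x))\big],\\
U_n(y)&=\int_y^\infty ds\,(s-y)\,\frac{g(s)M_0^n}D\Big(\frac1M-\frac1{M_0}\Big).
\end{aligned}\tag{24}
$$

The function $s_0(x)$ is strictly convex, has minimum $m_+^2$, and diverges at both end points. Each $y>m_+^2$ is therefore attained at two different values of $\xi$. Subtracting the two equations $R=0$ gives $U_1(y)=0$. Differentiating twice gives $(M_0-M)\,g=0$ almost everywhere, so $g=0$.

For the axial-vector amplitude $f_V\psi_3^\perp$, the discrepancy is

$$
2\pi x\bar x\int_{s_0}^\infty ds\,(s-s_0)\,g(s)\Big(\frac1M-\frac1{M_0}\Big).
$$

If it vanishes, two derivatives of the integral with respect to $s_0$ again give $g=0$. Since Eq. (21) holds in every completion, we have proved the following.

*For $m_1,m_2>0$, any nonzero radial function and any $M$, none of the Type II amplitudes $f_V\phi_3^\perp$, $f_V^T\phi_3^\parallel$ and $f_V\psi_3^\perp$ belongs to a covariant completion of the wave function from which it was computed.*

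The origin of the failure is visible in Eq. (12). To obtain Eq. (22) from that relation, one would have to change the moment $\Omega_2$, for instance by multiplying $F_2$ by $M/M_0$. But $F_2$ is a matrix element of $\gamma^+$. Changing it changes the meson state, which a prescription for the bad components is not free to do.

### B. Mesons of other spins

The construction of Sec. II extends to axial-vector mesons, because multiplying the amplitude by $\gamma_5$ reverses the parity and permutes the good matrices. A scalar meson has two wave functions, $\Psi^{[\gamma^+]}=P^+G_0$ and $\Psi^{[i\sigma^{+j}]}=P^+k^jG_1$. They are completed by $V^\mu=P^\mu\widetilde G_0$ and $T^{\mu\nu}=i(P\wedge z)^{\mu\nu}\widetilde{IG_1}$. Multiplication by $\gamma_5$ gives the pseudoscalar case.

Now let $J\ge2$, first with parity $(-1)^J$. We label the polarization by a homogeneous harmonic polynomial $Y$ of degree $J$. We need only the helicities $h=J$ and $J-1$, both of which are nonzero:

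$$
Y_J(\vec k)=k_R^J,\qquad Y_{J-1}(\vec k)=k_R^{J-1}k_z .
$$

A Dirac bilinear carries at most one unit of angular momentum about $\vec z$. By the $O(2)$ argument of Sec. II, a covariant amplitude depends on $Y$ only through $\nabla Y(\vec z)$. It has the form of Eq. (4) with $\vec\epsilon\to\nabla Y(\vec z)$. Since $(b^1\partial_2-b^2\partial_1)Y_h=ihY_h$, Eq. (8) gives

$$
W^{+12}=ihP^+Y_h(\vec z)\,W_1,\qquad b^1T^{+2}-b^2T^{+1}=ihP^+Y_h(\vec z)\,T_1 ,\tag{25}
$$

with $W_1$ and $T_1$ independent of $h$.

The general Melosh-type state is a mixture of $L=J\pm1$ and contains two radial functions $g_1(s)$ and $g_2(s)$. The Appendix shows that

$$
\Psi^{[\gamma^{+12}]}=ihP^+\frac{g_1Y_h(\vec k)}{x\bar x},\qquad
\Psi^{[i\sigma^{+j}]}\Big|_{g_1=0}=P^+k^j\,\frac{g_2Y_h(\vec k)}{x\bar x}.\tag{26}
$$

Suppose that a completion exists, and set $u=g_1/(x\bar x)$. The first relations in Eqs. (25) and (26) require

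$$
\widetilde{uY_h}=Y_h(\vec z)\,B\qquad(h=J,\ J-1)\tag{27}
$$

with a common function $B=W_1$. Because $\vec z=(\mathbf b,-t)$, this implies $b_R\,\widetilde{uY_{J-1}}+t\,\widetilde{uY_J}=0$. By Eq. (7),

$$
I^{J-1}(k_zu)+\frac1M\,\partial_xI^Ju=0 ,
$$

where the derivative is at fixed $\mathbf k_\perp$. Differentiating $J-1$ times in $\mathbf k_\perp^2$ leaves $k_zu+M^{-1}\partial_xIu=0$.

Now $Iu=\frac12\int_{M_0^2}^\infty ds\,g_1$, and $\partial_xM_0^2=2M_0k_z/(x\bar x)$ at fixed $\mathbf k_\perp$. Hence $\partial_xIu=-M_0k_zu$, and the condition becomes

$$
\Big(1-\frac{M_0}M\Big)\,k_z\,u=0 .\tag{28}
$$

Therefore $g_1=0$.

Next set $u=g_2/(x\bar x)$. The second relation in Eq. (26) gives $T^{+j}=-iP^+\partial_{b^j}\widetilde{uY_h}$, so that $b^1T^{+2}-b^2T^{+1}=hP^+\widetilde{uY_h}$. Comparison with Eq. (25) yields Eq. (27) with $B=iT_1$. The same steps give $g_2=0$.

For the opposite parity, the Appendix shows that Eq. (26) holds up to a sign after multiplication by $\gamma_5$. The proof is unchanged.

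*Thus no nonzero Melosh-type wave function with $J\ge2$ has a covariant completion, for either parity, any quark masses and any $M$.*

This applies in particular to the tensor-meson wave functions of Refs. [3,19]. It does not conflict with the Poincaré invariance of Bakamjian-Thomas quantum mechanics, which makes no reference to covariant quark fields.

## V. CHIRAL LIMIT AND NUMERICAL ESTIMATES

For $m_1=m_2=0$, we have $s_0=0$, $\mathbf k_\perp^2=x\bar xM_0^2$ and $Q=M_0(3\xi^2-1)/4$. Assume $f_V\ne0$, and define

$$
\eta_n=\frac{\int ds\,g\,M_0\,(M_0/M)^n}{\int ds\,g\,M_0}.
$$

Both twist-2 DAs equal $6x\bar x$, and Eq. (21) becomes

$$
\begin{aligned}
\phi_3^\perp&=6x\bar x+\tfrac34\eta_1(3\xi^2-1),&\qquad\psi_3^\perp&=6\eta_1x\bar x,\\
\phi_3^\parallel&=6x\bar x+\tfrac32\eta_1(3\xi^2-1),&\phi_4^\perp&=6x\bar x+3(\eta_1-\eta_2)(3\xi^2-1).
\end{aligned}\tag{29}
$$

In QCD, the equations of motion require [1]

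$$
\int dx\,\psi_3^\perp=1-\frac{\hat m_1+\hat m_2}M\,\frac{f_V^T}{f_V},\tag{30}
$$

where $\hat m_{1,2}$ are current masses. In the massless limit this is the mass sum rule $\eta_1=1$. By Eq. (29), it holds exactly when the three twist-3 DAs take their asymptotic forms $\frac34(1+\xi^2)$, $6x\bar x$ and $3\xi^2$. The chiral limit found in Ref. [4] is therefore recovered once this QCD identity is imposed. For a nodeless wave function, $\phi_4^\perp$ then still differs from $6x\bar x$, because $\eta_2-1$ is the variance of $M_0/M$.

For equal nonzero masses $m$, we measure the correction by the ratio of second moments

$$
\eta=\frac{\int dx\,\xi^2\,(\phi_3^\perp-\phi_2^\parallel)}{\int dx\,\xi^2\,(\phi_3^{\perp,\rm II}-\phi_2^\parallel)} .\tag{31}
$$

Let $k=|\vec k|$, so that $M_0=2\sqrt{m^2+k^2}$. At fixed $s$, Eq. (20) gives $\int dx\,\xi^2Q\propto k^5/(M_0^3D)$. For the Gaussian wave function, $g\propto M_0^{-1/2}e^{-k^2/2\beta^2}$ and $ds=8k\,dk$. Hence $M\eta$ is the mean of $M_0$ with weight

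$$
k^6M_0^{-7/2}D^{-1}e^{-k^2/2\beta^2}\,dk .
$$

This weight is $k^{3/2}e^{-k^2/2\beta^2}$ times an increasing function. It is also $k^6e^{-k^2/2\beta^2}$ times a decreasing function. Since $M_0$ increases with $k$, its mean lies between the means for these two simpler weights. We bound those by Jensen's inequality, using that $M_0$ is convex in $k$ and concave in $k^2$:

$$
\sqrt{4m^2+C^2\beta^2}\ \le\ M\eta\ \le\ \sqrt{4m^2+28\beta^2},\qquad C=2\sqrt2\,\frac{\Gamma(7/4)}{\Gamma(5/4)}\simeq2.868 .\tag{32}
$$

Table I evaluates these bounds.

**Table I.** Bounds from Eq. (32), with the parameters of Ref. [4] and the physical meson masses (in GeV). Type II corresponds to $\eta=1$.

| Meson | $m$ | $\beta$ | $M$ | Range of $\eta$ |
|---|---|---|---|---|
| $\rho$ | 0.25 | 0.3194 | 0.775 | 1.34 to 2.28 |
| $J/\psi$ | 1.8 | 0.6998 | 3.097 | 1.33 to 1.67 |

For both mesons, the twist-3 broadening is at least 33% larger than its Type II value. For the $\rho$, Ref. [4] gives second moments of 0.193 at twist 2 and 0.254 at twist 3. The covariant twist-3 moment therefore lies between 0.27 and 0.34. Equation (32) also shows that $\eta\to1$ in the weak-binding limit $\beta/m\to0$, $M/2m\to1$.

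## VI. SUMMARY

We required the nonlocal quark-antiquark amplitude of the LFQM to be Lorentz covariant. For spin 1, this can be achieved for an arbitrary valence wave function at the physical meson mass. The construction gives component-independent decay constants and fixes six DAs. In the solvable BS model, it reproduces the instantaneous term and the difference of the two zero modes from the plus current alone.

The Type II values of $f_V$ and $f_V^T$ are consistent with this requirement. For massive constituents, the three Type II twist-3 DAs considered here never are, and Eq. (21) replaces them. For $J\ge2$, the Melosh-type wave function itself has to be changed.

The completion is kinematic. We have not specified it at timelike separations or derived it from a BS kernel, and it leaves $\phi_4^\parallel$ and $\psi_3^\parallel$ to be fixed by dynamics. An explicit gluon component would add three-particle terms to Eq. (12), as in Ref. [15]. The two impossibility results need no dynamical assumption beyond the quark-antiquark content of the model.

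## APPENDIX: SPIN STRUCTURE OF THE WAVE FUNCTIONS

In the rest frame of the on-shell pair, $\vec p_1=-\vec p_2=\vec k$, $p_1^+=xM_0$, $p_2^+=\bar xM_0$ and $\epsilon=(0,\vec\epsilon\,)$. We insert the covariant form of the Melosh wave function, Eqs. (39) and (40) of Ref. [4], into Eq. (2). For the good matrices,

$$
\Psi^{[\Gamma]}=\frac{P^+w}{4M_0}\,{\rm Tr}[\Gamma X],\qquad
X=(\gamma\!\cdot\! p_1+m_1)(\gamma\!\cdot\!\epsilon+d)(m_2-\gamma\!\cdot\! p_2),\tag{A1}
$$

with $d=2\,\vec\epsilon\cdot\vec k/D$. The traces are

$$
\begin{aligned}
\tfrac14{\rm Tr}[\gamma^\mu X]&=\mathcal N\epsilon^\mu-(\vec\epsilon\cdot\vec k)(p_1-p_2)^\mu+d\,(m_2p_1-m_1p_2)^\mu,\\
\tfrac14{\rm Tr}[\gamma^{\mu\nu\rho}X]&=(p_2\wedge p_1\wedge\epsilon)^{\mu\nu\rho},\\
\tfrac14{\rm Tr}[i\sigma^{\mu\nu}X]&=\big[(m_2p_1+m_1p_2)\wedge\epsilon-d\;p_1\wedge p_2\big]^{\mu\nu}.
\end{aligned}\tag{A2}
$$

Their good components, divided by $M_0$, are

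$$
\frac{\mathcal N}{M_0}\epsilon_z-\kappa\,\vec\epsilon\cdot\vec k,\qquad k^j\epsilon^l-k^l\epsilon^j,\qquad \mathcal A\,\epsilon^j+\frac{m_-}{M_0}\epsilon_zk^j+d\,k^j .\tag{A3}
$$

Comparison with Eq. (6) gives Eq. (18), with the help of the identities

$$
\kappa=\frac{2k_z}D+\frac{m_-}{M_0},\qquad \mathcal A=\frac{\mathcal Nm_+}{M_0^2}-\frac{m_-k_z}{M_0},\qquad \frac{2\vec k^{\,2}}D=\frac{\mathcal N(M_0-m_+)}{M_0^2}.
$$

For spin $J$ and parity $(-1)^J$, we make in Eq. (A1) the substitutions

$$
w\,\vec\epsilon\to\frac{g_1(s)\,\nabla Y(\vec k)}{x\bar x},\qquad w\,d\to\frac{g_2(s)\,Y(\vec k)}{x\bar x}.\tag{A4}
$$

The last two expressions in Eq. (A3) hold for independent $\vec\epsilon$ and $d$, and they give Eq. (26). That equation shows that the two vertices in Eq. (A4) are linearly independent. They therefore span the two states $S=1$, $L=J\pm1$.

For parity $(-1)^{J+1}$, the two states $L=J$, $S=0,1$ are spanned by the same vertices multiplied by $\gamma_5$. Moving $\gamma_5$ to the right turns $X$ into $-X|_{m_2\to-m_2}\gamma_5$. The two traces used in Eq. (26) do not depend on the sign of $m_2$, so that equation applies to this parity as well.
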